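# Tensor product varieties are open in Steinberg varieties: a short proof of Malkin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malkin labelled the irreducible components of the $GL$ tensor product variety in two ways and proved that the resulting bijection is an isomorphism of $\mathfrak{gl}_N$-crystals. We give a short, self-contained proof for any number of factors. The tensor product variety is an open subset of a Steinberg variety, so its components are labelled by integer matrices. Tensoring becomes stacking of matrices, and the crystal operators are read off from the rank of a general staircase matrix. Spaltenstein's equidimensionality theorem, an input to the original proof, is obtained along the way.

## 1. Introduction

**Known proofs.** Malkin [M1, Theorem 3.9] proved the theorem for two factors and indicated the extension to more. His proof starts from Spaltenstein's equidimensionality theorem [Sp, II.5] and treats $\mathfrak{gl}_2$ separately. It then reduces $\mathfrak{gl}_N$ to $\mathfrak{gl}_2$ by comparing three systems of fibrations, each with its own dimension count.

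Versions for quiver varieties were proved by Malkin [M2], again by reduction to rank one, and by Nakajima [N, Theorem 4.6], using a torus action and an exact sequence at a generic point. These cover more Lie algebras but rest on the theory of quiver varieties. Savage [Sa] compares the quiver crystals with the flag variety crystals used here.

**What is new.** The theorem is Malkin's, and the contribution of this paper is the proof. Its main observation is that refining one flag by the kernels of powers of the nilpotent operator makes *every* $GL$ tensor product variety an open subset of a Steinberg variety (Lemma 1). This has three effects.

1. All the equidimensionality statements follow from the dimension of a conormal bundle. We need neither Spaltenstein's theorem nor quiver varieties.
2. Components are labelled by matrices, and the matrix of a tensor product is the stack of the matrices of its factors.
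3. One rank computation gives the crystal operators on the product and on the factors by the same formula. No separate $\mathfrak{gl}_2$ theorem or compatibility with $\mathfrak{gl}_2$-restriction is needed.

The proof uses only the Jordan form, the simultaneous splitting of two flags, and elementary algebraic geometry. It concerns Malkin's own crystal structure and his own bijection, and it includes the proof that both are well defined. Section 4 recovers his two corollaries without Joseph's uniqueness theorem for closed families.

**Credit for ingredients.** The components of Steinberg varieties are classical; see [St], and [W, R] for partial flags. For one factor, Lemma 1 is the classical fact that nilpotent orbits in $\mathfrak{gl}_n$ are Richardson. When all factors are the vector representation no refinement is needed, and Malkin notes the Lagrangian description of that case in the introduction to [M1]. Lemma 2 extends his generic rank computation for $\mathfrak{gl}_2$. Crystals of integer matrices are well known in combinatorics [vL2], as are tableau labellings of components [Sp, vL1, R].

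## 2. Definitions and statement

We work over $\mathbb C$ and write $\operatorname{Irr}Y$ for the set of irreducible components of $Y$. A variety of pure dimension is allowed to be empty. Fix $N\ge1$. All partitions have at most $N$ parts and are padded with zeros to length $N$.

Let $V=\mathbb C^n$ and $G=GL(V)$. A *flag* $F$ is a chain of subspaces $0=F_0\subseteq F_1\subseteq\cdots$ ending at $V$. Its *type* $v$ is the sequence of dimensions of the quotients $\operatorname{gr}_iF=F_i/F_{i-1}$. Put

$$\mathfrak n(F)=\{t\in\operatorname{End}V: tF_i\subseteq F_{i-1}\text{ for all }i\},\qquad d(v)=\sum_{i<j}v_iv_j .$$

Both $\mathfrak n(F)$ and the variety of flags of type $v$ have dimension $d(v)$.

As in [M1], the *Jordan type* of a nilpotent operator $t$ is the type of its *kernel flag* $(\ker t^i)_i$. Let $O_\lambda$ be the orbit of operators of Jordan type $\lambda$, and fix $t_\lambda\in O_\lambda$.

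Let $\boldsymbol\mu=(\mu^1,\dots,\mu^l)$ be a sequence of partitions of total size $n$. A pair $(t,X)$ has *type* $\boldsymbol\mu$ if $X$ is a $t$-stable flag of length $l$ and the operator $t^{(j)}$ induced on $\operatorname{gr}_jX$ is nilpotent of Jordan type $\mu^j$ for each $j$. For $v\in\mathbb Z_{\ge0}^N$ and a partition $\lambda$, both of size $n$, define

$$\begin{aligned}
\mathfrak M_v(\lambda)&=\{F\text{ of type }v: t_\lambda\in\mathfrak n(F)\},\\
\mathfrak S(\boldsymbol\mu,\lambda)&=\{X:(t_\lambda,X)\text{ has type }\boldsymbol\mu\},\\
\mathfrak T_v(\boldsymbol\mu)&=\{(t,X,F):(t,X)\text{ has type }\boldsymbol\mu,\ F\text{ has type }v,\ t\in\mathfrak n(F)\}.
\end{aligned}$$

The *tensor product variety* is $\mathfrak T(\boldsymbol\mu)=\bigsqcup_v\mathfrak T_v(\boldsymbol\mu)$. Put

$$\mathcal M(\lambda)=\bigsqcup_v\operatorname{Irr}\mathfrak M_v(\lambda),\qquad \mathcal S(\boldsymbol\mu,\lambda)=\operatorname{Irr}\mathfrak S(\boldsymbol\mu,\lambda).$$

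We use the following standard fact.

> **(H)** Let $H\subseteq G$ be a closed connected subgroup, and let $Y\to G/H$ be a $G$-equivariant morphism with fibre $Y_0$ over the base point. Then $C\mapsto G\cdot C$ is a bijection $\operatorname{Irr}Y_0\to\operatorname{Irr}Y$ that raises dimensions by $\dim G/H$.

It holds because $G\times Y_0\to Y$ is a principal $H$-bundle. It applies to stabilizers of operators and of flags, which are open in linear subspaces of $\operatorname{End}V$ and hence connected.

In particular, (H) identifies $\mathcal M(\lambda)$ with the set of components of the one-factor variety $\mathfrak T(\lambda)=\{(t,F):t\in O_\lambda\cap\mathfrak n(F)\}$. These components are $G$-stable. So it makes sense to say that a pair $(t,F)$ on any vector space of dimension $|\lambda|$ *lies in* a given $b\in\mathcal M(\lambda)$.

### The crystal $\mathcal M(\lambda)$

Fix $1\le k<N$. For $F\in\mathfrak M_v(\lambda)$, the operator $t_\lambda$ induces a square-zero operator $t_W$ on $W=F_{k+1}/F_{k-1}$. Let $w=\dim W$ and $r=\operatorname{rk}t_W$. Forgetting $F_k$ gives a point of $\mathfrak S(\boldsymbol\nu,\lambda)$, where

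$$\boldsymbol\nu=\big((v_1),\dots,(v_{k-1}),(w-r,r),(v_{k+2}),\dots,(v_N)\big).$$

Conversely, over such a point, $F_k/F_{k-1}$ can be any subspace between $\operatorname{im}t_W$ and $\ker t_W$. For $D\in\mathcal S(\boldsymbol\nu,\lambda)$ and $r\le m\le w-r$, let $D[m]$ be the Grassmann bundle of all these flags $F$ over $D$ with $v_k=m$.

By part (a) of the theorem below, each element of $\mathcal M(\lambda)$ is uniquely of the form $\overline{D[m]}$. Malkin's crystal structure [M1, §§3.5–3.7] assigns to it

$$\operatorname{wt}=v,\qquad \varepsilon_k=w-r-m,\qquad \varphi_k=m-r .$$

The operators $\tilde e_k$ and $\tilde f_k$ replace $m$ by $m+1$ and $m-1$ respectively, and give $0$ if the result is out of range.

### Tensor products

The tensor product of crystals is the set of tuples $b=(b_1,\dots,b_l)$, with $\operatorname{wt}b=\sum_j\operatorname{wt}b_j$ and the following rule. Put

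$$\eta_j=\sum_{i\le j}\varepsilon_k(b_i)-\sum_{i<j}\varphi_k(b_i).\tag{1}$$

Then $\varepsilon_k(b)=\max_j\eta_j$, and $\tilde e_k$ acts on the first factor $b_j$ for which $\eta_j$ is maximal. For $l=2$ it acts on $b_1$ exactly when $\varphi_k(b_1)\ge\varepsilon_k(b_2)$, as in [M1]. As in any crystal, the remaining data are determined by

$$\varphi_k-\varepsilon_k=\operatorname{wt}_k-\operatorname{wt}_{k+1},\qquad \tilde f_kb=b'\iff\tilde e_kb'=b.\tag{2}$$

### The theorem

For $b_j\in\mathcal M(\mu^j)$, let $Y(b_1,\dots,b_l)$ be the set of $(t,X,F)\in\mathfrak T(\boldsymbol\mu)$ such that the pair induced by $(t,F)$ on $\operatorname{gr}_jX$ lies in $b_j$ for every $j$. Malkin's two labellings [M1, §3.8] are

$$\alpha(b_1,\dots,b_l)=\overline{Y(b_1,\dots,b_l)},\qquad \beta(s,c)=\overline{G\cdot(\{t_\lambda\}\times s\times c)},$$

where $s\in\mathcal S(\boldsymbol\mu,\lambda)$ and $c\in\mathcal M(\lambda)$.

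**Theorem.**

(a) *For each $k$, the closures $\overline{D[m]}$ list the elements of $\mathcal M(\lambda)$ without repetition.*

(b) *The map $\beta$ is a bijection $\bigsqcup_\lambda\mathcal S(\boldsymbol\mu,\lambda)\times\mathcal M(\lambda)\to\operatorname{Irr}\mathfrak T(\boldsymbol\mu)$.*

(c) *The map $\alpha$ is a bijection $\prod_j\mathcal M(\mu^j)\to\operatorname{Irr}\mathfrak T(\boldsymbol\mu)$.*

(d) *The composite*

$$\tau=\beta^{-1}\alpha:\ \mathcal M(\mu^1)\otimes\cdots\otimes\mathcal M(\mu^l)\longrightarrow\bigoplus_\lambda\mathcal S(\boldsymbol\mu,\lambda)\otimes\mathcal M(\lambda)$$

*is an isomorphism of crystals. Here $\mathcal S(\boldsymbol\mu,\lambda)$ is a trivial crystal, so the crystal data of $(s,c)$ come from $c$ alone.*

Parts (a)–(c) say that the objects in (d) are well defined. For $l=2$, part (d) is the main theorem of [M1].

## 3. Proof

### 3.1. The Steinberg variety

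Any two flags $E,F$, of types $u,v$, have a common splitting

$$V=\bigoplus_{p,i}V_{pi},\qquad E_p=\bigoplus_{q\le p}\bigoplus_iV_{qi},\qquad F_i=\bigoplus_p\bigoplus_{i'\le i}V_{pi'} .$$

The matrix $A$ with entries $a_{pi}=\dim V_{pi}$ is the *position* of $(E,F)$. It has row sums $u$ and column sums $v$, and it is determined by

$$\dim(E_p\cap F_i)=\sum_{q\le p,\ i'\le i}a_{qi'}.\tag{3}$$

The pairs in a given position form one $G$-orbit. In terms of the splitting,

$$\mathfrak n(E)\cap\mathfrak n(F)=\bigoplus_{q<p,\ i'<i}\operatorname{Hom}(V_{pi},V_{qi'}).\tag{4}$$

The *Steinberg variety* $\mathfrak Z(u,v)$ consists of the triples $(t,E,F)$ with $E,F$ of types $u,v$ and $t\in\mathfrak n(E)\cap\mathfrak n(F)$. Let $C_A$ be the locally closed subset where $(E,F)$ has position $A$. It is a vector bundle over an orbit, so it is irreducible.

The stabilizer of $(E,F)$ is open in the orthogonal complement of $\mathfrak n(E)+\mathfrak n(F)$ for the trace form. Hence

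$$\dim C_A=\dim\big(\mathfrak n(E)+\mathfrak n(F)\big)+\dim\big(\mathfrak n(E)\cap\mathfrak n(F)\big)=d(u)+d(v).$$

This is independent of $A$, so the closures of the $C_A$ are the distinct components of $\mathfrak Z(u,v)$.

### 3.2. The open embedding

Let $u\in\mathbb Z_{\ge0}^{lN}$ be the concatenation of $\mu^1,\dots,\mu^l$. Given $(t,X)$ of type $\boldsymbol\mu$, refine $X$ by the kernel flags of the operators $t^{(j)}$:

$$E_{(j-1)N+i}=\{x\in X_j:t^ix\in X_{j-1}\}\qquad(1\le j\le l,\ 0\le i\le N).$$

**Lemma 1.** *The map $(t,X)\mapsto(t,E)$ identifies the variety of pairs of type $\boldsymbol\mu$ with an open subset of $\{(t,E):E\text{ has type }u,\ t\in\mathfrak n(E)\}$.*

*Proof.* Given any $(t,E)$ in the latter variety, put $X_j=E_{jN}$. Then

$$E_{(j-1)N+i}/X_{j-1}\subseteq\ker\,(t^{(j)})^i,$$

and the left side has dimension $\mu^j_1+\dots+\mu^j_i$. So $(t,X)$ has type $\boldsymbol\mu$ exactly when all these inclusions are equalities. This condition is open, since it says that each $(t^{(j)})^i$ has the largest rank the inclusion allows.

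On this open set the two constructions are mutually inverse. Both are morphisms, because the kernel of a bundle map of constant rank is a subbundle. ∎

Thus **$\mathfrak T_v(\boldsymbol\mu)$ is an open subset of $\mathfrak Z(u,v)$**. Call $A$ *admissible* for $\boldsymbol\mu$ if $C_A$ meets this subset. The components of $\mathfrak T_v(\boldsymbol\mu)$ are then the sets

$$T_A=\overline{C_A\cap\mathfrak T_v(\boldsymbol\mu)}\qquad(A\text{ admissible}),$$

and all have dimension $d(u)+d(v)$. In particular, for $l=1$, each $b\in\mathcal M(\lambda)$ is labelled by an $N\times N$ matrix, which we denote by $A(b)$.

### 3.3. Proof of (a) and (b)

Lemma 1 with $l=1$ identifies $O_\lambda$ with an open subset of the vector bundle $\{(t,F):F\text{ has type }\lambda,\ t\in\mathfrak n(F)\}$. Hence $\dim O_\lambda=2d(\lambda)$.

For the same reason, the pairs $(t,X)$ of type $\boldsymbol\mu$ with $t\in O_\lambda$ form an open subset of $\mathfrak T_\lambda(\boldsymbol\mu)$, on taking $F$ to be the kernel flag of $t$. This subset has pure dimension $d(u)+d(\lambda)$. By (H), we obtain the pure dimensions

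$$\dim\mathfrak S(\boldsymbol\mu,\lambda)=d(u)-d(\lambda),\qquad \dim\mathfrak M_v(\lambda)=d(v)-d(\lambda).\tag{5}$$

The second formula is the first for $\boldsymbol\mu=((v_1),\dots,(v_N))$. This is Spaltenstein's theorem.

Suppose a variety is partitioned into finitely many locally closed strata of the same pure dimension. Then the closures of the components of the strata list its components without repetition. We apply this twice.

For (a), stratify $\mathfrak M_v(\lambda)$ by $r$. The components of the strata are the bundles $D[v_k]$, whose fibres have dimension $(v_k-r)(v_{k+1}-r)$. Since

$$r(w-r)+(v_k-r)(v_{k+1}-r)=v_kv_{k+1},$$

formula (5) for $\boldsymbol\nu$ gives $\dim D[v_k]=d(v)-d(\lambda)$, independently of $r$.

For (b), stratify $\mathfrak T_v(\boldsymbol\mu)$ by the Jordan type $\lambda$ of $t$, which has at most $N$ parts because $t^N=0$. By (H), the components of the strata are the sets $G\cdot(\{t_\lambda\}\times s\times c)$. By (5), their dimension is $d(u)+d(v)$, independently of $\lambda$. ∎

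### 3.4. Proof of (c): the map $\alpha$ stacks matrices

Cut a matrix $A$ with row sums $u$ into consecutive blocks $A^{(1)},\dots,A^{(l)}$ of $N$ rows each. Fix $(E,F)$ in position $A$ and a common splitting, and put $X_j=E_{jN}$. Identify $\operatorname{gr}_jX$ with the sum $V^{(j)}$ of the spaces $V_{pi}$ in block $j$. The induced flags $E^{(j)},F^{(j)}$ on $V^{(j)}$ have position $A^{(j)}$.

By (4), taking diagonal blocks is a surjection

$$\mathfrak n(E)\cap\mathfrak n(F)\longrightarrow\prod_j\big(\mathfrak n(E^{(j)})\cap\mathfrak n(F^{(j)})\big),\qquad t\mapsto(t^{(j)})_j .$$

Membership in $\mathfrak T(\boldsymbol\mu)$ just says that each $t^{(j)}$ has Jordan type $\mu^j$. So $A$ is admissible for $\boldsymbol\mu$ if and only if each $A^{(j)}$ is admissible for $\mu^j$. We therefore have a bijection $\prod_j\mathcal M(\mu^j)\to\operatorname{Irr}\mathfrak T(\boldsymbol\mu)$ given by

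$$(b_1,\dots,b_l)\mapsto T_A,\qquad\text{where }A^{(j)}=A(b_j).\tag{6}$$

To see that this is $\alpha$, note that $Y=Y(b_1,\dots,b_l)$ contains $C_A\cap\mathfrak T(\boldsymbol\mu)$. Since $T_A$ is a component, it suffices to show that $Y$ is irreducible.

In every triple of $Y$, the position of the two flags is the matrix with rows $\operatorname{wt}b_j$. So $Y=G\cdot Y_0$, where $Y_0$ consists of the triples of $Y$ with our fixed flags $X,F$. In $Y_0$, the diagonal blocks of $t$ range over the sets

$$\{t^{(j)}:(t^{(j)},F^{(j)})\text{ lies in }b_j\},$$

which are irreducible by (H). The other blocks of $t$ range independently over vector spaces, because $F_i=\bigoplus_jF^{(j)}_i$. Hence $Y_0$ and $Y$ are irreducible. ∎

### 3.5. The crystal operators on matrices

Fix $k$. For a nonnegative integer matrix $A$, put

$$h_p(A)=\sum_{q\le p}a_{q,k+1}-\sum_{q<p}a_{qk},\qquad \varepsilon(A)=\max_ph_p(A)\ \ge\ h_1(A)\ \ge\ 0 .$$

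If $\varepsilon(A)>0$, let $p$ be the first row attaining the maximum. Define $eA$ by subtracting $1$ from $a_{p,k+1}$ and adding $1$ to $a_{pk}$.

For $(t,E,F)\in C_A$, let $K$ be the kernel of the induced map $\bar t:\operatorname{gr}_{k+1}F\to\operatorname{gr}_kF$. Let $U_p$ be the image of $E_p\cap F_{k+1}$ in $\operatorname{gr}_{k+1}F$.

**Lemma 2.** *On a dense open subset of $C_A$, we have $\dim(K\cap U_p)=\max(h_1,\dots,h_p)$ for all $p\ge1$. In particular, $\dim K=\varepsilon(A)$ there.*

*Proof.* In a splitting, $U_p=\bigoplus_{q\le p}V_{q,k+1}$. By (4), $\bar t$ is an arbitrary linear map sending each $V_{p,k+1}$ into $Q_p=\bigoplus_{q<p}V_{qk}$. The spaces $Q_p$ increase with $p$, so the ranks $r_p=\dim\bar t(U_p)$ satisfy

$$r_p\le\min(r_{p-1}+a_{p,k+1},\ \dim Q_p),\qquad r_0=0.$$

Choosing $\bar t$ on $V_{1,k+1},V_{2,k+1},\dots$ in turn, we can achieve equality for every $p$. This maximizes all the ranks at once, so equality holds on a dense open subset. Subtracting from $\dim U_p$ gives

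$$\dim(K\cap U_p)=\max\big(\dim(K\cap U_{p-1}),\,h_p\big)$$

there. The lemma follows, since $U_0=0$ and $h_1\ge0$. ∎

**Lemma 3.** *If $\beta(s,c)=T_A$, then $\varepsilon_k(c)=\varepsilon(A)$. If this number is positive, then $\beta(s,\tilde e_kc)=T_{eA}$.*

*Proof.* Write $c=\overline{D[m]}$. For $F\in D[m]$ we have $K=\ker t_W/\operatorname{gr}_kF$, which has dimension $w-r-m=\varepsilon_k(c)$. Since $G\cdot(\{t_\lambda\}\times s\times D[m])$ is dense in $T_A$, Lemma 2 gives $\varepsilon_k(c)=\varepsilon(A)$.

Suppose this number is positive, and write $\beta(s,\tilde e_kc)=T_{A'}$. Given $F\in D[m]$ and a line $L\subseteq K$, define $F^+$ by replacing $F_k$ with the preimage of $L$ in $F_{k+1}$. The flags obtained in this way are exactly those of $D[m+1]$.

The quadruples $(g,X,F,L)$ form a projective bundle $P$ over $G\times s\times D[m]$, so $P$ is irreducible. It maps dominantly to $T_A$ by $g\cdot(t_\lambda,X,F)$, and dominantly to $T_{A'}$ by $g\cdot(t_\lambda,X,F^+)$. The refinement $E$ depends only on $(t_\lambda,X)$, so it is the same for both triples. Thus, at a general point of $P$, the pair $(E,F)$ has position $A$, the conclusion of Lemma 2 holds, and $(E,F^+)$ has position $A'$.

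Let $p$ be the first index maximizing $h_p(A)$. Lemma 2 says that $K\subseteq U_p$ and $K\not\subseteq U_{p-1}$. So the general line $L\subseteq K$ lies in $U_q$ exactly when $q\ge p$.

Passing from $F$ to $F^+$ raises $\dim(E_q\cap F_k)$ by one exactly when $L\subseteq U_q$, and changes no other intersection dimension. By (3), $A'=eA$. ∎

### 3.6. Proof of (d)

Let $b=(b_1,\dots,b_l)$ and $\tau(b)=(s,c)$. By (6), $\beta(s,c)=T_A$, where $A$ is the stack of the matrices $A(b_j)$. Weights are column sums, so $\operatorname{wt}c=\operatorname{wt}b$.

Lemma 3 with $l=1$ gives $\varepsilon(A(b_j))=\varepsilon_k(b_j)$, and $eA(b_j)=A(\tilde e_kb_j)$ when this number is positive. On block $j$, the sequence $h(A)$ is the sequence $h(A(b_j))$ shifted by

$$\sum_{i<j}\big(\operatorname{wt}_{k+1}b_i-\operatorname{wt}_kb_i\big)=\sum_{i<j}\big(\varepsilon_k(b_i)-\varphi_k(b_i)\big).$$

Hence the maximum of $h(A)$ on block $j$ is the number $\eta_j$ of (1). By Lemma 3,

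$$\varepsilon_k(c)=\varepsilon(A)=\max_j\eta_j=\varepsilon_k(b).$$

If this number is $0$, then $\tilde e_k$ kills both $b$ and $c$. Otherwise, let $j$ be the first index maximizing $\eta_j$. Then $\varepsilon_k(b_j)>0$ by (1), and $e$ acts on $A$ by replacing its block $A(b_j)$ with $eA(b_j)=A(\tilde e_kb_j)$. By (6) and Lemma 3,

$$\alpha(\tilde e_kb)=T_{eA}=\beta(s,\tilde e_kc).$$

So the bijection $\tau$ respects $\operatorname{wt}$, $\varepsilon_k$ and $\tilde e_k$. By (2), it also respects $\varphi_k$ and $\tilde f_k$. This completes the proof of the theorem. ∎

## 4. Consequences

Parts (ii) and (iii) below are the corollaries drawn in [M1, §3.11]. Part (ii) is Hall's theorem.

**Corollary.**

(i) *Fill row $p$ of the diagram of $\lambda$, in weakly increasing order, with $a_{pi}$ copies of $i$ for each $i$, where $A=A(b)$. This is a weight-preserving bijection from $\mathcal M(\lambda)$ to the semistandard tableaux of shape $\lambda$ with entries at most $N$.*

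(ii) *The number $|\mathcal S(\boldsymbol\mu,\lambda)|$ is the multiplicity of the irreducible $GL_N$-module of highest weight $\lambda$ in the tensor product of those of highest weights $\mu^1,\dots,\mu^l$.*

(iii) *The crystal $\mathcal M(\lambda)$ is isomorphic to the crystal $B(\lambda)$ of the irreducible module of highest weight $\lambda$.*

*Proof.* (i) For $t\in\mathfrak n(E)$, the flag $E$ is the kernel flag of $t$ exactly when all the induced maps $\operatorname{gr}_{p+1}E\to\operatorname{gr}_pE$ are injective. Apply Lemma 2 with $E$ and $F$ exchanged. It shows that a matrix with row sums $\lambda$ is admissible exactly when

$$\sum_{i'\le i}a_{p+1,i'}\le\sum_{i'<i}a_{pi'}\qquad\text{for all }p<N\text{ and }i\le N.$$

These inequalities say that the columns of the filling increase strictly.

(ii) By (i), the character of $\mathcal M(\lambda)$ is the Schur polynomial $\chi_\lambda$. Taking characters in the theorem gives

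$$\chi_{\mu^1}\cdots\chi_{\mu^l}=\sum_\lambda|\mathcal S(\boldsymbol\mu,\lambda)|\,\chi_\lambda .$$

(iii) We use Kashiwara's theorem [K] that a tensor product of crystals $B(\nu)$ is a disjoint union of such crystals. The crystal of $\operatorname{Sym}^m\mathbb C^N$ is the set of rows $(a_1,\dots,a_N)\in\mathbb Z_{\ge0}^N$ of sum $m$. In it, $\varepsilon_k=a_{k+1}$ and $\varphi_k=a_k$, and $\tilde e_k$ moves a unit from place $k+1$ to place $k$.

The tensor product of these crystals for $m=\lambda_1,\dots,\lambda_N$ is the set of matrices with row sums $\lambda$, and there $\eta_p=h_p$. By Lemma 3, the injection $b\mapsto A(b)$ respects $\operatorname{wt}$, $\varepsilon_k$ and $\tilde e_k$. In both crystals $\tilde f_k$ vanishes exactly when $\varphi_k=0$, so by (2) the injection respects $\tilde f_k$ too.

Therefore $\mathcal M(\lambda)$ is a disjoint union of crystals $B(\nu)$. Its character is $\chi_\lambda$, so it is $B(\lambda)$. ∎
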